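\documentclass[aps,pra,onecolumn,amsmath,amssymb,notitlepage]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\id}{\hat{1}}
\newcommand{\rhoexp}{\hat\rho_{\mathrm{exp}}}

\begin{document}

\title{Quantum tomography of optical vector vortices from the minimal number of two-detector contrasts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine how many normalized count differences (contrasts) of two single-mode detectors are needed to reconstruct an arbitrary quantum state when the photon flux is unknown and changes between settings. We prove that in dimension $d$ the number is exactly $d^2-1$, whereas pairs of states from mutually unbiased bases require $d(d^2-1)/2$ settings. In particular, the 15 contrasts recently used for vector vortex ququarts cannot separate certain nearly orthogonal pure states. We replace them with 15 contrasts that determine every ququart state, need no interferometer, and lead to a linear system that is nonsingular for all possible data. With a calibrated flux, the mean squared error of the new scheme is the same for all states and is 36\% below the state-averaged error of the earlier one.
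\end{abstract}

\maketitle

\section{Introduction}

In a vector vortex beam (VVB), polarization is coupled to orbital angular momentum (OAM). A photon in such a beam is described in the space $\mathcal H_P\otimes\mathcal H_{\mathrm{OAM}}$, which has dimension $d=2n$ when $n$ spatial modes are used. The two modes $\pm\ell$ give a ququart, which serves as an alphabet for optical communication and quantum key distribution~\cite{Ndagano,Sit}. The sources for these applications are characterized by quantum tomography.

At the few-photon level, a spatial mode is usually selected by a hologram and a single-mode fiber. Each detector then sees one pure state, with an efficiency that depends on the hologram~\cite{Qassim}. The source may also drift during the measurement. With two detectors, any factor common to both cancels in the contrast, that is, the difference of the counts divided by their sum. However, a contrast is a ratio of two linear functions of the density matrix. The usual linear test of informational completeness therefore does not apply to it.

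Existing methods treat normalization in three ways. The first group records absolute rates for a linearly complete set of projections~\cite{James,Thew,Nagali,Bent}. Such sets can be perfectly conditioned~\cite{Miranowicz}, but the flux in different settings must be comparable. The second group collects all outcomes of a measurement at once, so that normalization is automatic. This requires a detector for every state of a basis~\cite{Wootters,Altepeter}, a camera~\cite{Barbosa}, or mode-insensitive detectors behind an interferometer that transforms all modes~\cite{Palici}. The third group uses superpositions of two basis states~\cite{Langford,Agnew}. It can be normalized in each two-mode subspace with two single-mode detectors, at the cost of $3d(d-1)/2$ settings.

The closest work is that of Reshetnikov \emph{et al.}~\cite{Source}. They measured 15 contrasts between pairs of states in five mutually unbiased bases (MUB) with a polarization interferometer. They reconstructed all 20 basis states of the VVB ququart with an average fidelity of $0.991$, and identified phase drift as the likely cause of the remaining spread. Their inversion treats each contrast as a difference of two probabilities. As shown below, this is exact for the 20 tested states but not for a general state.

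In this paper we construct sets of $d^2-1$ contrasts that determine every state in every dimension, and we show that no smaller set does. To our knowledge, this minimum was not known for any $d>2$. Section~\ref{sec:methods} describes the model, the measurement settings and the reconstruction. Section~\ref{sec:results} states the results and compares the schemes. Section~\ref{sec:discussion} discusses the assumptions and related ideas, and Section~\ref{sec:conclusion} concludes. The longer proofs are given in the Supplementary Materials. The work is theoretical and reports no experiment or simulation.

\section{Methods}
\label{sec:methods}

\subsection{Measurement model}
\label{sec:model}

A setting $k$ is an orthonormal pair $\ket{\psi_k^\pm}$, one state for each detector. We define
\begin{equation}
\hat P_k=\ket{\psi_k^+}\bra{\psi_k^+}-\ket{\psi_k^-}\bra{\psi_k^-},\qquad
\hat Q_k=\ket{\psi_k^+}\bra{\psi_k^+}+\ket{\psi_k^-}\bra{\psi_k^-},
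\end{equation}
and write $P_k(X)=\Tr(\hat P_kX)$ and $Q_k(X)=\Tr(\hat Q_kX)$. The counts $N_k^\pm$ are independent Poisson variables with means $\mu_k\bra{\psi_k^\pm}\hat\rho\ket{\psi_k^\pm}$. The unknown flux $\mu_k>0$ includes the exposure and all losses common to the two detectors. The measured and exact contrasts are
\begin{equation}
I_k=\frac{N_k^+-N_k^-}{N_k^++N_k^-},\qquad I_k(\hat\rho)=\frac{P_k(\hat\rho)}{Q_k(\hat\rho)},
\end{equation}
with the convention $0/0=0$. A setting with $Q_k(\hat\rho)=0$ is called dark. A set of settings is \emph{complete} if two different states never give the same count distributions, whatever fluxes are assigned to each of them.

A complete set has at least $d^2-1$ settings. Indeed, let $\hat\rho>0$. With fewer settings, the equations $P_k(X)=I_k(\hat\rho)Q_k(X)$ have a nonzero traceless Hermitian solution $X$. For small $\epsilon$, the state $\hat\rho+\epsilon X$ has the same contrasts as $\hat\rho$, and a change of the fluxes makes the total counts agree as well.

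The errors will be expressed through the residuals
\begin{equation}
r_k(\hat\rho)=I_kQ_k(\hat\rho)-P_k(\hat\rho),
\label{eq:res}
\end{equation}
which vanish for exact data, whatever values $I_k$ are assigned to dark settings. For a setting that is not dark, the total count $N$ has mean $\nu=\mu_kQ_k(\hat\rho)$, and $N_k^+$ is binomial given $N$. Hence
\[
\mathbb E\,[I_k-I_k(\hat\rho)]^2=[1-I_k(\hat\rho)^2]\,\mathbb E[N^{-1};N\ge1]+I_k(\hat\rho)^2e^{-\nu}\le 2/\nu ,
\]
where we used $1/N\le2/(N+1)$, $\mathbb E(N+1)^{-1}\le1/\nu$ and $e^{-\nu}\le1/\nu$. If all $\mu_k\ge\mu$, the vector $\mathbf r$ of residuals of the true state satisfies
\begin{equation}
\mathbb E|\mathbf r|^2\le\frac2\mu\sum_kQ_k(\hat\rho).
\label{eq:noise}
\end{equation}

\subsection{Contrasts in MUB and in two-mode subspaces}
\label{sec:mub}

Suppose that every pair is taken from one of the bases of a complete MUB set. For any of the $d(d+1)$ basis states, $P_k(\hat\rho)=\pm1$ if the pair contains the state, and $P_k(\hat\rho)=0$ otherwise. Thus $I_k(\hat\rho)=P_k(\hat\rho)$ on these states. The equality fails elsewhere. For example, in the notation of Ref.~\cite{Source}, the state $\frac12\ket{\Psi_{11}}\bra{\Psi_{11}}+\frac18\id$ has $I=2/3$ and $P=1/2$ for the pair $(\Psi_{11},\Psi_{12})$.

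No other processing of the data can remove the difficulty. Assume that a pair $\ket i,\ket j$ from one basis is not measured, and consider
\begin{equation}
\ket{\varphi_t}=\sqrt t\,\ket i+\sqrt{1-t}\,\ket j,\qquad0<t<1.
\label{eq:counter}
\end{equation}
The density matrices of $\varphi_t$ and $\varphi_{1-t}$ differ by $(2t-1)(\ket i\bra i-\ket j\bra j)$, so their probabilities agree in all the other bases. In the basis of $\ket i$ and $\ket j$, each measured pair contains at most one of these two vectors. It is therefore dark for both states, or has the same contrast $\pm1$ for both. The two states are indistinguishable, although their fidelity $4t(1-t)$ can be arbitrarily small. Conversely, all pairs in a basis determine the probabilities in that basis. Thus exactly $(d+1)d(d-1)/2$ settings are needed. For the protocol of Ref.~\cite{Source}, one can take $\ket i=\ket{\Psi_{12}}$ and $\ket j=\ket{\Psi_{13}}$.

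Now suppose that every pair spans a coordinate plane of a fixed basis. For states of rank two supported on one such plane, the contrasts in the other planes do not depend on the state. By Section~\ref{sec:model} with $d=2$, each plane needs three settings. Three Pauli settings per plane suffice, because they fix every $2\times2$ principal submatrix up to a positive factor. This gives exactly $3d(d-1)/2$ settings.

\subsection{State measurement for the ququart}
\label{sec:ququart}

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices and $\sigma_4=\id$. We write
\[
\hat\rho=\frac14\sum_{i,j=1}^4s_{i,j}\,\sigma_i\otimes\sigma_j ,
\]
where the first factor is polarization and the second is the OAM qubit. Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the coordinate vectors, with indices taken modulo 3. For each axis $a$ we choose three Stokes vectors at $120^\circ$ in the plane orthogonal to it:
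\begin{equation}
\mathbf t_{aj}=\cos\tfrac{2\pi j}3\,\mathbf e_{a+1}+\sin\tfrac{2\pi j}3\,\mathbf e_{a+2},\qquad j=0,1,2.
\end{equation}
They satisfy $\sum_j\mathbf t_{aj}=0$ and $\sum_j\mathbf t_{aj}\mathbf t_{aj}^{\mathrm T}=\frac32(1-\mathbf e_a\mathbf e_a^{\mathrm T})$. The 15 settings are
\begin{equation}
\hat P_{a\pm}=\sigma_a\otimes\frac{\id\pm\sigma_a}2,\qquad
\hat P_{aj}=\frac{\id+\mathbf t_{aj}\cdot\boldsymbol\sigma}2\otimes\sigma_a,\qquad \hat Q_k=\hat P_k^2 .
\label{eq:settings}
\end{equation}

In the six settings $(a,\pm)$, a polarizing beam splitter separates two orthogonal polarizations, and both arms are projected onto the same spatial mode. In the nine settings $(a,j)$, a polarizer selects $\mathbf t_{aj}$, and the two arms are projected onto two orthogonal spatial modes. Each arm ends on its own detector, so the relative phase of the arms plays no role. Table~\ref{tab:protocol} lists the protocol. For $\ell=2$ it uses only the vortex masks and rotated four-sector masks of Ref.~\cite{Source}.

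\begin{table}[h]
\caption{Protocol for the 15 ququart settings. Here $\varphi$ is the azimuthal angle.}
\label{tab:protocol}
\begin{tabular}{|c|c|c|c|}
\hline
$a$ & Spatial modes & Polarization basis in $(a,\pm)$ & Polarizer $\mathbf t_{aj}$ in $(a,j)$\\ \hline
1 & $\cos\ell\varphi,\ \sin\ell\varphi$ & diagonal & $(0,1,0),\ (0,-1/2,\pm\sqrt3/2)$\\ \hline
2 & $\cos(\ell\varphi\mp\pi/4)$ & circular & $(0,0,1),\ (\pm\sqrt3/2,0,-1/2)$\\ \hline
3 & $e^{\pm i\ell\varphi}$ & $H,V$ & $(1,0,0),\ (-1/2,\pm\sqrt3/2,0)$\\ \hline
\end{tabular}
\end{table}

\subsection{Reconstruction of the ququart density matrix}
\label{sec:reconstruction}

We define $\rhoexp$ as the Hermitian matrix of unit trace that solves $P_k(\rhoexp)=I_kQ_k(\rhoexp)$ for all $k$. With $\alpha_a=s_{a,4}$ and $\beta_a=s_{4,a}$, these equations read
\begin{equation}
\alpha_a\pm s_{a,a}=I_{a\pm}(1\pm\beta_a),\qquad
\beta_a+\sum_it_{aj}^{\,i}\,s_{i,a}=I_{aj}(1+\mathbf t_{aj}\cdot\boldsymbol\alpha).
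\label{eq:system}
\end{equation}
Introduce
\[
m_a=\frac{I_{a+}+I_{a-}}2,\qquad v_a=\frac{I_{a+}-I_{a-}}2,\qquad
\tilde m_a=\frac13\sum_jI_{aj},\qquad \mathbf g_a=\frac13\sum_jI_{aj}\mathbf t_{aj}.
\]
Averaging the first group of equations over the sign and the second over $j$ gives
\begin{equation}
\alpha_a=m_a+v_a\beta_a,\qquad\beta_a=\tilde m_a+\mathbf g_a\cdot\boldsymbol\alpha .
\label{eq:local}
\end{equation}
Hence $\boldsymbol\alpha$ solves a $3\times3$ system with matrix $1-\mathbf W$, where row $a$ of $\mathbf W$ is $v_a\mathbf g_a^{\mathrm T}$. The remaining equations are equivalent to
\begin{equation}
s_{a,a}=v_a+m_a\beta_a,\qquad
s_{i,a}=\frac23\sum_jI_{aj}(1+\mathbf t_{aj}\cdot\boldsymbol\alpha)\,t_{aj}^{\,i}\quad(i\ne a).
\label{eq:corr}
\end{equation}

We now show that the system is never singular. For a real vector $\mathbf y$, let $y_a^\perp$ be the length of its component orthogonal to $\mathbf e_a$, so that $\sum_a(y_a^\perp)^2=2|\mathbf y|^2$. The three numbers $\mathbf t_{aj}\cdot\mathbf y$ sum to zero. Therefore $\sum_j|\mathbf t_{aj}\cdot\mathbf y|=2\max_j|\mathbf t_{aj}\cdot\mathbf y|\le2y_a^\perp$. Put $\omega_a=\max_jI_{aj}-\min_jI_{aj}\le2$. Subtracting the midpoint of this range from each $I_{aj}$ does not change $\mathbf g_a$, and so
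\begin{equation}
|\mathbf g_a\cdot\mathbf y|\le\tfrac13\,\omega_a\,y_a^\perp,\qquad
\sum_a(\mathbf g_a\cdot\mathbf y)^2\le\tfrac89|\mathbf y|^2 .
\label{eq:contraction}
\end{equation}
Since $|v_a|\le1$, we have $\|\mathbf W\|\le\sqrt8/3<1$ for all data in $[-1,1]^{15}$.

To bound the error, write $\rhoexp-\hat\rho=\frac12\sum x_{i,j}\sigma_i\otimes\sigma_j$. Its squared Hilbert--Schmidt norm is $\sum x_{i,j}^2$. With $y_a=x_{a,4}$ and $z_a=x_{4,a}$, Eq.~\eqref{eq:res} gives
\begin{equation}
y_a\pm x_{a,a}=r_{a\pm}\pm I_{a\pm}z_a,\qquad
z_a+\sum_it_{aj}^{\,i}\,x_{i,a}=r_{aj}+I_{aj}\,\mathbf t_{aj}\cdot\mathbf y .
\label{eq:error}
\end{equation}
Let $r'$ and $r''$ be the norms of the two groups of residuals. The averaging that led to Eq.~\eqref{eq:local} now yields
\begin{equation}
|\mathbf y|\le\frac{r'/\sqrt2+r''/\sqrt3}{1-\|\mathbf W\|}\le\frac{\sqrt{5/6}\,|\mathbf r|}{1-\|\mathbf W\|},\qquad
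|\mathbf z|\le\frac{|\mathbf r|}{\sqrt3}+\frac{\sqrt8}3|\mathbf y| .
\label{eq:yz}
\end{equation}
Taking the Euclidean norm of each group in Eq.~\eqref{eq:error}, we obtain
\[
2|\mathbf y|^2+2\sum_ax_{a,a}^2\le(r'+\sqrt2|\mathbf z|)^2,\qquad
3|\mathbf z|^2+\tfrac32\sum_{a}\sum_{i\ne a}x_{i,a}^2\le(r''+\sqrt3|\mathbf y|)^2,
\]
with $i,a\le3$. We add these inequalities with weights $1/2$ and $2/3$, cancel one $|\mathbf z|^2$, and apply the Cauchy--Schwarz inequality:
\begin{equation}
\|\rhoexp-\hat\rho\|_2^2\le\tfrac23|\mathbf r|^2+|\mathbf r|\sqrt{2|\mathbf z|^2+\tfrac{16}3|\mathbf y|^2}+2|\mathbf y|^2 .
\label{eq:total}
\end{equation}
For $\|\mathbf W\|\le\sqrt8/3$, Eq.~\eqref{eq:yz} gives $|\mathbf y|,|\mathbf z|\le16|\mathbf r|$. The right-hand side of Eq.~\eqref{eq:total} is then at most $(24|\mathbf r|)^2$. Replacing $\rhoexp$ by the nearest density matrix cannot increase the error, because the set of states is convex.

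\subsection{Statistical error for a calibrated flux}
\label{sec:calibrated}

The inversion of Ref.~\cite{Source} becomes exact for all states if the flux has a known value $\mu$ and the contrast is replaced by $(N_k^+-N_k^-)/\mu$. We compare the two sets of settings in this case as well. This quantity has mean $P_k(\hat\rho)$ and variance $Q_k(\hat\rho)/\mu$. The mean squared Hilbert--Schmidt error of linear inversion is therefore
\begin{equation}
\mathcal E(\hat\rho)=\frac1\mu\sum_k(\Gamma^{-1})_{kk}\,Q_k(\hat\rho),\qquad\Gamma_{kl}=\Tr(\hat P_k\hat P_l).
\end{equation}

For Eq.~\eqref{eq:settings}, the matrix $\Gamma$ has diagonal entries 2. Its only other nonzero entries equal $1/2$ and connect settings $(a,j)$ with the same $a$. Its eigenvalues are $3/2$, $2$ and $3$. The entries $(\Gamma^{-1})_{kk}$ equal $1/2$ in the first group and $5/9$ in the second. Since $\sum_\pm\hat Q_{a\pm}=\id$ and $\sum_j\hat Q_{aj}=\frac32\id$, we find $\mathcal E=4/\mu$ for every state.

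In each basis of Ref.~\cite{Source}, two of the pairs are disjoint and the third joins them. The corresponding block of $\Gamma$ has eigenvalues $2$ and $2\pm\sqrt2$, and its inverse has diagonal $(3/4,3/4,1)$. The first two operators $\hat Q_k$ sum to $\id$. The third is $(\id+\hat G_b)/2$, where $\hat G_1,\dots,\hat G_5$ are different Pauli products, up to sign. As $\sum_b\langle\hat G_b\rangle^2\le4\Tr\hat\rho^2-1\le3$, we get
\begin{equation}
\mu\mathcal E=\frac{25}4+\frac12\sum_{b=1}^5\langle\hat G_b\rangle\ge\frac{25}4-\frac{\sqrt{15}}2>4.3 .
\end{equation}

For any 15 pairs, the average of $\mu\mathcal E$ over Haar-random states is $\frac12\Tr\,\Gamma^{-1}$. Since $\Tr\,\Gamma=30$, this is at least $15/4$. Two orthogonal product states are orthogonal in one factor. For them, at least half of $\Tr\hat P_k^2$ lies in the six directions $\sigma_a\otimes\id$ and $\id\otimes\sigma_a$. If these directions carry a total weight $t\ge15$, the inequality between the harmonic and arithmetic means gives $\Tr\,\Gamma^{-1}\ge36/t+81/(30-t)\ge7.8$. The limit for product states is therefore $\mu\mathcal E\ge3.9$ on average.

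\subsection{Extension to an arbitrary number of modes}
\label{sec:general}

Let $\mathcal A$ and $\mathcal B$ be orthogonal subspaces of dimensions $n_1$ and $n_2$, and let $D=n_1+n_2$. Suppose that the two diagonal blocks of a state are known, each up to a factor. Then $m=2n_1n_2+1$ real unknowns remain: the off-diagonal block and the relative weight. We measure them by a \emph{link}, which is a list of $m$ pairs of unit vectors $u_k\in\mathcal A$, $w_k\in\mathcal B$ with a constant $\kappa$. The settings of the link are
\begin{equation}
\ket{\psi_k^+}=\cos\tfrac\theta2\ket{u_k}+\sin\tfrac\theta2\ket{w_k},\qquad
\ket{\psi_k^-}=-\sin\tfrac\theta2\ket{u_k}+\cos\tfrac\theta2\ket{w_k},
\label{eq:link}
\end{equation}
where $0<\theta<\pi/2$ and $\sin^2\theta=\kappa/2$. We use two links.

The \emph{Fourier link} has $\kappa=1/D$. For orthonormal bases $\ket i$ of $\mathcal A$ and $\ket{j'}$ of $\mathcal B$, and $\zeta=e^{2\pi\mathrm i/m}$, it consists of
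\begin{equation}
\ket{u_k}=\frac1{\sqrt{n_1}}\sum_{i=0}^{n_1-1}\zeta^{-ki}\ket i,\qquad
\ket{w_k}=\frac1{\sqrt{n_2}}\sum_{j=0}^{n_2-1}\zeta^{k(1+n_1j)}\ket{j'},\qquad k=0,\dots,m-1 .
\end{equation}

The \emph{polarization link} joins the $H$ and $V$ subspaces of a VVB with spatial modes $e_1,\dots,e_n$, and has $\kappa=1/(18n^2)$. Its pairs are $\ket{u}=\ket{H,f}$, $\ket w=\epsilon\ket{V,f}$. Put $f_0=\sum_ie_i/\sqrt n$ and, for $i<j$, $f_{ij}=(e_i-e_j)/\sqrt2$ and $g_{ij}=(e_i+\mathrm ie_j)/\sqrt2$. The $2n^2+1$ choices of $(f,\epsilon)$ are
\begin{equation}
(f_0,1),\quad(e_i,-1),\quad(f_{ij},1),\quad(g_{ij},1),\quad(e_i,\mathrm i),\quad(f_{ij},\mathrm i),\quad(g_{ij},\mathrm i).
\end{equation}

We split the space into two parts whose dimensions differ by at most one, and repeat this in each part until all parts are one-dimensional. Each splitting receives a Fourier link, except that for a VVB the first splitting is by polarization and receives the polarization link. In that case every detected state is a product of a polarization and a spatial mode. The identity $(n_1^2-1)+(n_2^2-1)+m=D^2-1$ shows that there are $d^2-1$ settings in total. The state is estimated by the convex least-squares problem
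\begin{equation}
\rhoexp\in\operatorname*{arg\,min}_{\hat\sigma\ge0,\ \Tr\hat\sigma=1}\ \sum_kr_k(\hat\sigma)^2 .
\label{eq:ls}
\end{equation}

\section{Results}
\label{sec:results}

In the following statements, $\hat\rho$ is an arbitrary pure or mixed state, $\mathbf r$ is its vector of residuals, and $\mu$ is any lower bound on the unknown fluxes.

\begin{theorem}\label{th:ququart}
The 15 product-state settings of Eq.~\eqref{eq:settings} are complete. For all data in $[-1,1]^{15}$, Eq.~\eqref{eq:system} has a unique solution, given by Eqs.~\eqref{eq:local} and \eqref{eq:corr}. It satisfies
\[
\|\rhoexp-\hat\rho\|_2\le24\,|\mathbf r|,\qquad\mathbb E|\mathbf r|^2\le15/\mu .
\]
Whenever $\rhoexp$ is positive definite, the constant 24 can be replaced by $3.5$.
\end{theorem}

This follows from Section~\ref{sec:reconstruction} and Eq.~\eqref{eq:noise}, since $\sum_k\hat Q_k=\frac{15}2\id$. The last sentence is proved in Supplement~A.

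\begin{theorem}\label{th:general}
For every $d\ge2$, the minimal number of settings in a complete set is $d^2-1$. It is attained by the settings of Section~\ref{sec:general}, which for a VVB consist of product states. The estimate \eqref{eq:ls} satisfies
\[
\|\rhoexp-\hat\rho\|_2\le2L_d|\mathbf r|,\qquad L_d=(5d)^{5\lceil\log_2d\rceil},\qquad\mathbb E|\mathbf r|^2\le2(d^2-1)/\mu .
\]
\end{theorem}

The lower bound and the bound on $\mathbf r$ were obtained in Section~\ref{sec:model}. The rest is proved in Supplements~B and~C. Tables~\ref{tab:count} and \ref{tab:noise} collect the comparisons derived in Sections~\ref{sec:mub} and \ref{sec:calibrated}.

\begin{table}[h]
\caption{Number of two-detector settings when the flux is unknown.}
\label{tab:count}
\begin{tabular}{|l|c|c|c|}
\hline
Scheme & $d=4$ & General $d$ & Complete\\ \hline
MUB pairs of Ref.~\cite{Source} & 15 & not defined & no\\ \hline
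Smallest complete set of MUB pairs & 30 & $d(d^2-1)/2$ & yes\\ \hline
Smallest complete set in two-mode subspaces & 18 & $3d(d-1)/2$ & yes\\ \hline
This work (minimal) & 15 & $d^2-1$ & yes\\ \hline
\end{tabular}
\end{table}

\begin{table}[h]
\caption{Linear inversion of 15 count differences at a calibrated flux $\mu$. The condition number is the square root of the ratio of the extreme eigenvalues of $\Gamma$.}
\label{tab:noise}
\begin{tabular}{|l|c|c|c|}
\hline
Scheme & Condition number & Average $\mu\mathcal E$ & Dependence on the state\\ \hline
Ref.~\cite{Source} & $1+\sqrt2$ & $6.25$ & varies, always above $4.3$\\ \hline
This work & $\sqrt2$ & $4$ & none\\ \hline
Any product pairs & & $\ge3.9$ & \\ \hline
Any pairs & & $\ge3.75$ & \\ \hline
\end{tabular}
\end{table}

\section{Discussion}
\label{sec:discussion}

The new ququart scheme keeps the number of settings and detectors of Ref.~\cite{Source}. It extends the range of validity to all states and removes the interferometer from the measurement stage. Our analysis does not question the data of Ref.~\cite{Source}, since the linear relation used there holds on the 20 tested states. For the same reason, those states cannot reveal the ambiguity in Eq.~\eqref{eq:counter}.

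With a calibrated flux, the error of the new scheme is smaller for every state and is within 3\% of the average limit for product measurements. At the maximally mixed state all exact contrasts vanish and $Q_k=1/2$. To leading order in $1/\mu$, the contrast estimate then has the same error $4/\mu$ for equal fluxes, so nothing is lost there by not knowing the flux. For other states we claim only the bounds of Theorem~\ref{th:ququart}.

Table~\ref{tab:noise} assumes the same flux in every setting. If the nine settings $(a,j)$ use a balanced beam splitter instead of a mode sorter, they lose half of the light, and $\mu\mathcal E$ rises to $6.5$. Exchanging the roles of polarization and OAM in Eq.~\eqref{eq:settings} confines this loss to six settings and gives $5.5$, but requires more general holograms. Completeness is unaffected by these losses.

Several ideas used here have classical counterparts. Contrasts within one basis are the paired comparisons of Bradley and Terry~\cite{Bradley}. There, $d-1$ comparisons determine a strictly positive distribution, but all $d(d-1)/2$ are needed once zeros are allowed. Theorem~\ref{th:general} shows that for quantum states the rank-deficient cases cost no extra settings. Equation~\eqref{eq:contraction} is a contraction condition on conditional probabilities in the spirit of Dobrushin~\cite{Dobrushin}, and Supplement~A uses the hyperbolic tangent estimate familiar from Birkhoff's theorem~\cite{Birkhoff}. The comparison of protocols by condition numbers follows Ref.~\cite{Miranowicz}.

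The results have limitations. The model assumes accurate projections, negligible background, and equal or calibrated relative efficiency of the two detectors. The lower bound $d^2-1$ does not apply if the flux is known and both counts of a setting are used separately. Finally, $L_d$ is a crude bound that grows faster than any power of $d$. Theorem~\ref{th:general} thus gives the exact number of settings and an error of order $\mu^{-1/2}$ uniformly over states, but no practical photon budget for large $d$.

\section{Conclusion}
\label{sec:conclusion}

We have shown that $d^2-1$ contrasts of two single-mode detectors are necessary and sufficient for tomography of an arbitrary state under an unknown, setting-dependent flux. For optical vector vortices the minimum is reached with separate projections of polarization and spatial mode. For the ququart, the reconstruction reduces to a $3\times3$ linear system that is always solvable, and the scheme needs no interferometric stability.

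Further work may include an experimental test on mixed states and on the states of Eq.~\eqref{eq:counter}. It also remains open whether the minimal number of settings is compatible with an error constant polynomial in $d$.

\begin{thebibliography}{99}
\bibitem{Ndagano} B. Ndagano, I. Nape, M. A. Cox, C. Rosales-Guzm\'an, and A. Forbes, J. Lightwave Technol. \textbf{36}, 292 (2018).
\bibitem{Sit} A. Sit \emph{et al.}, Optica \textbf{4}, 1006 (2017).
\bibitem{Qassim} H. Qassim \emph{et al.}, J. Opt. Soc. Am. B \textbf{31}, A20 (2014).
\bibitem{James} D. F. V. James, P. G. Kwiat, W. J. Munro, and A. G. White, Phys. Rev. A \textbf{64}, 052312 (2001).
\bibitem{Thew} R. T. Thew, K. Nemoto, A. G. White, and W. J. Munro, Phys. Rev. A \textbf{66}, 012303 (2002).
\bibitem{Nagali} E. Nagali, L. Sansoni, L. Marrucci, E. Santamato, and F. Sciarrino, Phys. Rev. A \textbf{81}, 052317 (2010).
\bibitem{Bent} N. Bent \emph{et al.}, Phys. Rev. X \textbf{5}, 041006 (2015).
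\bibitem{Miranowicz} A. Miranowicz, K. Bartkiewicz, J. Pe\v{r}ina Jr., M. Koashi, N. Imoto, and F. Nori, Phys. Rev. A \textbf{90}, 062123 (2014).
\bibitem{Wootters} W. K. Wootters and B. D. Fields, Ann. Phys. (N.Y.) \textbf{191}, 363 (1989).
\bibitem{Altepeter} J. B. Altepeter, E. R. Jeffrey, and P. G. Kwiat, Adv. At. Mol. Opt. Phys. \textbf{52}, 105 (2005).
\bibitem{Barbosa} A. C. Barbosa \emph{et al.}, arXiv:2611.25427 (2026).
\bibitem{Palici} A. M. P\u{a}lici \emph{et al.}, Quantum Sci. Technol. \textbf{5}, 045004 (2020).
\bibitem{Langford} N. K. Langford \emph{et al.}, Phys. Rev. Lett. \textbf{93}, 053601 (2004).
\bibitem{Agnew} M. Agnew, J. Leach, M. McLaren, F. S. Roux, and R. W. Boyd, Phys. Rev. A \textbf{84}, 062101 (2011).
\bibitem{Source} D. D. Reshetnikov, E. V. Maliutina, T. K. Korol, E. A. Vashukevich, and T. Yu. Golubeva, arXiv:2611.29633 (2026).
\bibitem{Bradley} R. A. Bradley and M. E. Terry, Biometrika \textbf{39}, 324 (1952).
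\bibitem{Dobrushin} R. L. Dobrushin, Theory Probab. Appl. \textbf{13}, 197 (1968).
\bibitem{Birkhoff} G. Birkhoff, Trans. Am. Math. Soc. \textbf{85}, 219 (1957).
\end{thebibliography}

\section*{Supplementary materials. Proofs of the error bounds}

\subsection*{A. The constant 3.5 in Theorem~\ref{th:ququart}}

If $\rhoexp>0$, the data are the exact contrasts of this state. Fix $a$. Let $\pi_\pm$ be the probabilities of the two spatial eigenmodes of $\sigma_a$, and let $\mathbf n_\pm$ be the conditional Stokes vectors. Write the length of the component of $\mathbf n_\pm$ orthogonal to $\mathbf e_a$ as $\tanh\phi_\pm$. Then $|I_{a\pm}|=|\mathbf n_\pm\cdot\mathbf e_a|\le1/\cosh\phi_\pm$, and
\[
I_{aj}=\tanh\chi_j,\qquad2\chi_j=\ln\frac{\pi_+(1+\mathbf t_{aj}\cdot\mathbf n_+)}{\pi_-(1+\mathbf t_{aj}\cdot\mathbf n_-)} .
\]
As $j$ varies, $\ln(1+\mathbf t_{aj}\cdot\mathbf n_\pm)$ stays in an interval of length $2\phi_\pm$. Hence $|\chi_j-\chi_{j'}|\le\phi_++\phi_-$. Put $\phi_\pm=\phi\pm\delta$. The inequality $|\tanh\chi-\tanh\chi'|\le2\tanh(|\chi-\chi'|/2)$ gives $\omega_a\le2\tanh\phi$, and therefore
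\[
|v_a|\,\omega_a\le\Big(\frac1{\cosh\phi_+}+\frac1{\cosh\phi_-}\Big)\tanh\phi=\frac{2\sinh\phi\cosh\delta}{\sinh^2\phi+\cosh^2\delta}\le1 .
\]
Equation~\eqref{eq:contraction} now gives $\|\mathbf W\|\le\sqrt2/3$. By Eq.~\eqref{eq:yz}, $|\mathbf y|\le1.73|\mathbf r|$ and $|\mathbf z|\le2.21|\mathbf r|$. The right-hand side of Eq.~\eqref{eq:total} is at most $11.8|\mathbf r|^2\le(3.5|\mathbf r|)^2$.

\subsection*{B. Properties of the links}

For a Hermitian matrix $X$ on $\mathcal A\oplus\mathcal B$, denote its blocks by $X_{\mathcal A}$, $X_{\mathcal B}$ and $X_{\mathcal{AB}}$, and put
\[
A_k=\bra{u_k}X\ket{u_k},\qquad B_k=\bra{w_k}X\ket{w_k},\qquad R_k=\mathrm{Re}\,\bra{u_k}X\ket{w_k}.
\]
With $c=\cos\theta$ and $s=\sin\theta$, Eq.~\eqref{eq:link} gives
\begin{equation}
P_k(X)=c(A_k-B_k)+2sR_k,\qquad Q_k(X)=A_k+B_k .
\label{eq:PQ}
\end{equation}
A bar denotes an average over the link with weights $\lambda_k\ge0$, $\sum_k\lambda_k=1$. For $X\ge0$ we also put
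\[
h_k=\frac{A_kB_k}{A_k+B_k},\qquad H=\frac{\bar A\bar B}{\bar A+\bar B}.
\]

\begin{lemma}\label{lem:link}
Both links have $1\ge\kappa\ge1/(5D^2)$ and admit weights such that
\begin{enumerate}
\item[(i)] $\bar R=0$, $\bar A=\Tr X_{\mathcal A}/n_1$ and $\bar B=\Tr X_{\mathcal B}/n_2$;
\item[(ii)] $\|X_{\mathcal{AB}}\|_2\le3D\max_k|R_k|$;
\item[(iii)] $\bar h\ge\kappa H$ whenever $X\ge0$ and both diagonal blocks are nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds on $\kappa$ follow from its definitions.

\emph{Fourier link.} Take $\lambda_k=1/m$. Then
\[
R_k=(n_1n_2)^{-1/2}\,\mathrm{Re}\sum_{i,j}X_{ij'}\,\zeta^{k(1+i+n_1j)} .
\]
The frequencies $1+i+n_1j$ and their negatives run once through the nonzero residues modulo $m$. Thus $\bar R=0$ and $\overline{R^2}=\|X_{\mathcal{AB}}\|_2^2/(2n_1n_2)$, which gives (ii).

The frequencies of $A_k$ are $i_1-i_2$ and those of $B_k$ are $n_1(j_2-j_1)$. Their sum has modulus below $m$ and vanishes only when both vanish. This gives (i) and also $\overline{AB}=\bar A\bar B$. For $X\ge0$ we have $A_k+B_k\le\Tr X\le D(\bar A+\bar B)$, and (iii) follows.

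\emph{Polarization link.} Give weight $1/(2n)$ to $(f_0,1)$ and to each $(e_i,-1)$, weight $1/n^2$ to each $(f_{ij},1)$, and weight zero to the rest. Property (i) follows from the identity
\[
n\ket{f_0}\bra{f_0}+2\sum_{i<j}\ket{f_{ij}}\bra{f_{ij}}=n\sum_i\ket{e_i}\bra{e_i}.
\]

Regard $X_{\mathcal{AB}}$ as an $n\times n$ matrix $T$, and let $R=\max_k|R_k|$. For $f=e_i,f_{ij},g_{ij}$, both the real and imaginary parts of $\bra fT\ket f$ occur among the $\pm R_k$. Hence $|\bra fT\ket f|\le\sqrt2R$. Expanding these expressions gives $|T_{ij}\pm T_{ji}|\le4\sqrt2R$. Every entry of $T$ therefore has modulus at most $4\sqrt2R$, which proves (ii) because $D=2n$.

For (iii), write $X_{\mathcal A}=x\hat A$ and $X_{\mathcal B}=y\hat B$ with density matrices $\hat A,\hat B$ on the spatial modes. Let $M_k$ be the smaller of $\bra f\hat A\ket f$ and $\bra f\hat B\ket f$, where $f$ is the mode of setting $k$. Then $h_k\ge M_k\,xy/(x+y)=nM_kH$. Choose $i,j$ with $\hat A_{ii}\ge1/n$ and $\hat B_{jj}\ge1/n$.

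If $\hat A_{jj}\ge1/(9n)$ or $\hat B_{ii}\ge1/(9n)$, the setting $(e_j,-1)$ or $(e_i,-1)$ gives $\bar M\ge1/(18n^2)$. Otherwise $i\ne j$, and positivity gives
\[
\bra{f_{ij}}\hat A\ket{f_{ij}}\ge\tfrac12\big(\hat A_{ii}^{1/2}-\hat A_{jj}^{1/2}\big)^2\ge\frac2{9n},
\]
with the same bound for $\hat B$. Then $\bar M\ge2/(9n^3)$. In both cases $n\bar M\ge1/(18n^2)$.
\end{proof}

The next lemma shows that the link always responds to the relative weight of the two blocks.

\begin{lemma}\label{lem:weight}
Let $\tau\ge0$ have $x=\Tr\tau_{\mathcal A}>0$ and $y=\Tr\tau_{\mathcal B}>0$. Evaluate $A_k,B_k,R_k$ and the exact contrasts $I_k$ on $\tau$. Then the averages $\overline{(c-I)A}$ and $\overline{(c+I)B}$ have a common value $G$, and
\[
G\Big(\frac1x+\frac1y\Big)\ge\frac\kappa{2D}.
\]
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:PQ}, the two averages differ by $-2s\bar R=0$. Put $t_k=A_k/(A_k+B_k)$ and $t_*=\bar A/(\bar A+\bar B)$, with $t_k=h_k=0$ for dark settings. Equation~\eqref{eq:PQ} gives $(c-I_k)A_k=2ch_k-2sR_kt_k$. Using $\bar R=0$ again,
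\[
G=2c\bar h-2s\,\overline{R\,(t-t_*)} .
\]
Positivity of $\tau$ implies $R_k^2\le A_kB_k=h_k(A_k+B_k)$, and hence
\[
2s|R_k|\,|t_k-t_*|\le c\,h_k+\frac{s^2}c(A_k+B_k)(t_k-t_*)^2 .
\]
Since $A_kt_k=A_k-h_k$, expanding the square gives $\overline{(A+B)(t-t_*)^2}=H-\bar h$. Therefore
\[
G\ge c\bar h-\frac{s^2}c(H-\bar h)=\frac{\bar h-s^2H}c\ge\frac\kappa2H ,
\]
by (iii) and $s^2=\kappa/2$. Finally, (i) gives $H=xy/(n_2x+n_1y)\ge xy/[D(x+y)]$.
\end{proof}

\subsection*{C. Proof of Theorem~\ref{th:general}}

\begin{lemma}\label{lem:induction}
Let $\mathcal S$ be one of the subspaces of the construction, with at most $p$ levels of splitting below it. Let $\tau\ge0$ and a traceless Hermitian $X$ act on $\mathcal S$, with $-C\tau\le X\le C\tau$ for some $C$. Put $\varepsilon_k=P_k(X)-I_k(\tau)Q_k(X)$. If $|\varepsilon_k|\le\varepsilon$ for all settings inside $\mathcal S$, then $\|X\|_2\le(5d)^{5p}\varepsilon$.
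\end{lemma}

\begin{proof}
We use induction on $p$. If $\mathcal S$ is one-dimensional, then $X=0$. Otherwise let $\mathcal S=\mathcal A\oplus\mathcal B$ and $L=(5d)^{5(p-1)}$. If $\tau$ vanishes on one of the two parts, then $X$ is supported on the other, and the inductive hypothesis applies directly. So assume $x=\Tr\tau_{\mathcal A}>0$ and $y=\Tr\tau_{\mathcal B}>0$.

Put $\xi=\Tr X_{\mathcal A}=-\Tr X_{\mathcal B}$ and
\[
Y_{\mathcal A}=X_{\mathcal A}-\xi\,\tau_{\mathcal A}/x,\qquad Y_{\mathcal B}=X_{\mathcal B}+\xi\,\tau_{\mathcal B}/y .
\]
These matrices are traceless and are bounded on both sides by multiples of $\tau_{\mathcal A}$ and $\tau_{\mathcal B}$, respectively. Adding a multiple of $\tau$ changes no $\varepsilon_k$. The inductive hypothesis therefore gives $\|Y_{\mathcal A}\|_2,\|Y_{\mathcal B}\|_2\le L\varepsilon$.

For the settings of the link, with $I_k=I_k(\tau)$,
\begin{equation}
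\varepsilon_k=(c-I_k)A_k(X)-(c+I_k)B_k(X)+2sR_k(X).
\label{eq:linkres}
\end{equation}
Averaging with the weights $\lambda_k$ removes the last term and leaves
\[
\sum_k\lambda_k\varepsilon_k=\xi\,G\Big(\frac1x+\frac1y\Big)+\overline{(c-I)A(Y_{\mathcal A})}-\overline{(c+I)B(Y_{\mathcal B})}.
\]
As $|c\pm I_k|\le2$, Lemma~\ref{lem:weight} gives $|\xi|\le(2D/\kappa)(1+4L)\varepsilon\le10DL\varepsilon/\kappa$. Hence both diagonal blocks of $X$ have norm at most $Z=11DL\varepsilon/\kappa$.

Equation~\eqref{eq:linkres} now gives $2s|R_k(X)|\le\varepsilon+4Z\le5Z$. By (ii) and $2s=\sqrt{2\kappa}$,
\[
\|X\|_2\le\sqrt2Z+\sqrt2\,\|X_{\mathcal{AB}}\|_2\le\Big(\sqrt2+\frac{15D}{\sqrt\kappa}\Big)Z\le\frac{176D^2}{\kappa^{3/2}}L\varepsilon\le(5D)^5L\varepsilon .
\]
The last step uses $\kappa\ge1/(5D^2)$. Since $D\le d$, the induction is complete.
\end{proof}

Let $\hat\rho$ and $\hat\sigma$ be two states, and let the data $I_k$ be arbitrary. We apply Lemma~\ref{lem:induction} to the whole space with $\tau=\hat\rho+\hat\sigma$, $X=\hat\sigma-\hat\rho$ and $p=\lceil\log_2d\rceil$. If a setting is dark for $\tau$, then $\varepsilon_k=0$. Otherwise, Eq.~\eqref{eq:res} gives
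\[
\varepsilon_k=2\,\frac{r_k(\hat\rho)\,Q_k(\hat\sigma)-r_k(\hat\sigma)\,Q_k(\hat\rho)}{Q_k(\hat\rho)+Q_k(\hat\sigma)} .
\]
Consequently,
\begin{equation}
\|\hat\sigma-\hat\rho\|_2\le2L_d\max\{|\mathbf r(\hat\rho)|,\,|\mathbf r(\hat\sigma)|\}.
\label{eq:final}
\end{equation}
If the two states can give the same count distributions, choose $I_k=I_k(\hat\rho)$. Both residual vectors then vanish, so $\hat\sigma=\hat\rho$ and the set is complete. For measured data, take $\hat\sigma=\rhoexp$ from Eq.~\eqref{eq:ls}. Then $|\mathbf r(\rhoexp)|\le|\mathbf r(\hat\rho)|$, and Eq.~\eqref{eq:final} is the bound of Theorem~\ref{th:general}. \qed

\end{document}
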